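# Bohr–Sommerfeld rules for perturbed periodic flows in dimension two: critical values and the optimal range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall, Hitrik and Sjöstrand described individual eigenvalues of a selfadjoint perturbation of size $\varepsilon$ of a two-dimensional semiclassical operator with periodic flow. Their theorem requires $h^N\ll\varepsilon\ll h$ and a regular value of the averaged perturbation. We give a description modulo $O(h^\infty)$, with multiplicities, in the range $0\le\varepsilon\le h^\delta$ for any $\delta>0$. It is uniform across nondegenerate critical values, and it allows exceptional orbits and an arbitrary subprincipal symbol. We also prove that this range is optimal. If $\varepsilon(h)\to0$ is not $O(h^\delta)$ for any $\delta>0$, there is a smooth perturbation of the harmonic oscillator for which no Bohr–Sommerfeld formula holds, even with error $O(h^2)$.

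## 1. Introduction

### 1.1. Setting

Let $M$ be $\mathbb R^2$ or a compact connected Riemannian surface. As in [HHS], let $P_\varepsilon$ be a selfadjoint $h$-pseudodifferential operator on $M$ with Weyl symbol $\sim\sum h^jp_j(x,\xi,\varepsilon)$, smooth in $\varepsilon$. If $M=\mathbb R^2$, the symbol lies in $S(\mathsf m)$ for an order function $\mathsf m\ge1$. If $M$ is compact, it has positive order. In both cases it is elliptic outside a compact subset of $T^*M$.

Write $p_0=p+\varepsilon q+O(\varepsilon^2)$, and let $p_{\rm sub}$ be the subprincipal symbol of $P_0$. We assume:

**(P)** The set $p^{-1}(0)$ is nonempty and connected, and $dp\neq0$ on it. For small $E$ we have $\exp(T(E)H_p)=\mathrm{id}$ on $p^{-1}(E)$, where $T>0$ is smooth and $T(0)$ is the least common period on $p^{-1}(0)$.

Define $g$ by $g'=T/2\pi$ and $g(0)=0$, and put $f=g^{-1}$. The Hamilton flow $\varphi_t$ of $a=g(p)$ is a circle action. We write $\langle\cdot\rangle$ for the average over it.

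An orbit has *order* $m$ if its minimal period is $2\pi/m$. The quotient $\Sigma=p^{-1}(0)/S^1$ is a compact surface with finitely many cone points, which are the orbits of order $m>1$. A cone point is critical for every smooth invariant function. A critical orbit is *nondegenerate* if the Hessian on a transversal in $p^{-1}(0)$ is nondegenerate.

Let $S_1$ and $\alpha_1$ be the action and Maslov index of an orbit of order one in $p^{-1}(0)$. Put
$$\theta=\frac{S_1}{2\pi h}+\frac{\alpha_1}4,\qquad \tau_k=h(k-\theta),\quad k\in\mathbb Z .$$
If $p_{\rm sub}=0$, the spectrum of $P_0$ near $0$ forms clusters within $O(h^2)$ of the points $f(\tau_k)$ [W, C1, HR]. For an integer $N\ge1$ we consider the following condition.

**(C$_N$)** If $N\ge2$, then $p_{\rm sub}=0$ and these clusters have diameter $O(h^N)$. If $N=1$, nothing is assumed.

### 1.2. Previous results

The best result I know on individual eigenvalues in this generality is Theorem 1.2 of Hall, Hitrik and Sjöstrand [HHS]. It assumes that all orbits have order one, that (C$_N$) holds with $N\ge2$, and that
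$$h^N\ll\varepsilon\ll h .$$
For a regular value $F_0$ of $\langle q\rangle|_\Sigma$ with connected level set, it gives complete expansions of the eigenvalues in the corresponding subclusters. The authors remark that an extension to nondegenerate critical values seems likely.

Several neighbouring problems have been solved.

- Bohr–Sommerfeld rules at elliptic and hyperbolic points are known for a fixed quantum integrable system. See Colin de Verdière [C2], Colin de Verdière–Parisse [CP], Colin de Verdière–Vũ Ngọc [CV] and, for Toeplitz operators, Le Floch [LF]. The paper [CV] has applications to $-\Delta+V$ on $S^2$ and to the $1:2$ resonance. A recent account of the regular case is [V].
- Charles and Vũ Ngọc [ChV] reduce the clusters of a resonant well to Toeplitz operators and obtain their spectral density. Ivrii [I] studies counting functions for perturbed periodic flows.
- For analytic *non-selfadjoint* perturbations $P_0+i\varepsilon Q$, Hitrik and Sjöstrand [HS1, HS3] and Sjöstrand [S] treat larger $\varepsilon$ and certain critical values.

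### 1.3. Results

We say that multisets $X,Y\subset\mathbb R$ *match on $I$ with error $\eta$* if there is a bijection between sub-multisets $X'\supset X\cap I$ and $Y'\supset Y\cap I$ that moves no point by more than $\eta$. Spectra are counted with multiplicity. Put
$$\rho=\varepsilon+h^N,\qquad s=h^N/\rho\in[0,1],\qquad \sigma=(\varepsilon,s).$$

We first describe the quantization rules. Let $b_\sigma$ be a smooth family of invariant functions and let $b=b_{\sigma_0}|_\Sigma$. Suppose that all critical points on $b^{-1}(F_0)$ are nondegenerate. Each component of $b^{-1}(F_0)$ is then of one of three types, and defines a multiset of *roots* $\mu$ near $F_0$.

Below, $\Phi,\Phi_e,\nu,\nu_v$ are real functions of $(\tau,\mu,\sigma;h)$ with complete $C^\infty$ expansions in powers of $h$, such as $\Phi\sim\Phi_0+h\Phi_1+\cdots$. We call them symbols. They are evaluated at $\tau=\tau_k$.

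**(R) A regular closed curve.** The roots are the solutions of
$$\Phi\in2\pi h\mathbb Z .$$
Here $\Phi_0$ is the action of a cycle lifting the curve in the torus $\{a=\tau,\ b_\sigma=\mu\}$, and $\partial_\mu\Phi_0>0$.

**(E) A local extremum at an orbit of order $m$.** The roots are the solutions of
$$\nu=h(\ell+\tfrac12),\qquad \ell\in\{0,1,2,\dots\},\qquad r\ell\equiv k+k_0 \pmod m .$$
Here $r,k_0$ are fixed integers, $r$ is prime to $m$, $\partial_\mu\nu_0\ne0$, and $\nu_0$ vanishes at the critical value.

**(H) A graph whose vertices are saddles.** Orient the edges by $H_b$. A vertex of order one has two incoming and two outgoing edges. A vertex of order two has one of each, and no other order occurs. At a vertex $v$ put
$$y=\nu_v/h,\qquad \gamma(y)=(2\pi)^{-1/2}e^{i\pi/4}h^{-iy}\,\Gamma(\tfrac12-iy).$$
According to the order of $v$, define a map from incoming to outgoing edges by
$$\mathcal S_v=\gamma(y)\begin{pmatrix}e^{\pi y/2}&-ie^{-\pi y/2}\\-ie^{-\pi y/2}&e^{\pi y/2}\end{pmatrix}
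\quad\text{or}\quad
\mathcal S_v=\gamma(y)\big(e^{\pi y/2}-i(-1)^{k+k_v}e^{-\pi y/2}\big).\tag{1}$$
The integers $k_v$ are fixed. The diagonal entries join edges that bound the same sector of $\{b>F_0\}$. The leading term of $\nu_v$ vanishes at the critical value and has positive $\mu$-derivative. Let
$$\mathcal U(\mu)=\operatorname{diag}(e^{i\Phi_e/h})\,\bigoplus_v\mathcal S_v ,$$
a unitary matrix indexed by the edges $e$. The roots are the solutions of $\det(1-\mathcal U(\mu))=0$, with multiplicity $\dim\ker(1-\mathcal U(\mu))$.

**Theorem 1.** *Assume (P) and (C$_N$). There are commuting selfadjoint pseudodifferential operators $A$ and $B(\sigma)$, a constant $c>0$, and a smooth function $f(\tau;h)=f(\tau)+\sum_{2\le j<N}h^jf_j(\tau)$ with the following properties. Near $p^{-1}(0)$, the principal symbols of $A$ and $B(\sigma)$ are $a$ and*
$$b_\sigma=(1-s)\langle q\rangle+sw+O(\varepsilon).$$
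*The invariant function $w$ is constructed from $P_0$ alone, and $w=\langle p_{\rm sub}\rangle$ if $N=1$. Let $B_k(\sigma)$ be the restriction of $B(\sigma)$ to $\mathcal H_k=\ker(A-\tau_k)$.*

*(a) For all small $h>0$ and $\varepsilon\geq 0$, the spectrum of $P_\varepsilon$ matches*
$$\bigsqcup_{|\tau_k|\le c}\big(f(\tau_k;h)+\rho\operatorname{Spec}B_k(\sigma)\big)$$
*on a fixed neighbourhood of $0$, with error $O(h^\infty+\varepsilon^\infty)$.*

*(b) Let $\sigma_0=(0,s_0)$ with $s_0\in[0,1]$, and let $b=b_{\sigma_0}|_\Sigma$. Suppose that all critical points on $b^{-1}(F_0)$ are nondegenerate. Then there are $d>0$ and data as in (R), (E), (H) such that $\operatorname{Spec}B_k(\sigma)$ matches the disjoint union of the roots of all components of $b^{-1}(F_0)$ on $[F_0-d,F_0+d]$. The error is $O(h^\infty)$, uniformly for $|\tau_k|+|\sigma-\sigma_0|\le d$.*

If $\varepsilon=O(h^\delta)$, all errors are $O(h^\infty)$. If $b$ is a Morse function, finitely many intervals from (b) cover $\operatorname{Spec}B_k$. In particular, **if $\langle q\rangle|_\Sigma$ is Morse and $h^N\ll\varepsilon\le h^\delta$, every eigenvalue of $P_\varepsilon$ in a fixed neighbourhood of $0$ is determined modulo $O(h^\infty)$**, even though the clusters overlap when $\varepsilon\gg h$. The choices $s_0>0$ cover $0\le\varepsilon\lesssim h^N$.

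In case (R), solving for $\mu$ gives the eigenvalues
$$f(\tau_k;h)+\rho\,\beta\Big(\tau_k,\,h\ell-\frac{S_2}{2\pi},\,\sigma;h\Big)+O(h^\infty+\varepsilon^\infty).\tag{2}$$
Here $S_2=\Phi_0(0,F_0,\sigma_0)$, the leading term $\beta_0$ is $b_\sigma$ in action variables, and the second Maslov shift is absorbed in $\beta_1$. For $s_0=0$, $N\ge2$ and $\varepsilon\ll h$, this is the theorem of [HHS].

The second theorem shows that the range $\varepsilon=O(h^\delta)$ cannot be enlarged. On $T^*\mathbb R^2$ put $I_j=(x_j^2+\xi_j^2)/2$.

**Theorem 2.** *Let $\varepsilon(h)>0$ tend to $0$ with $h$, and suppose it is not $O(h^\delta)$ for any $\delta>0$. Let $p=I_1+I_2-1$. There are a real $q\in C_0^\infty(\mathbb R^4)$, equal to $I_2$ on $p^{-1}(0)$, and a sequence $h_n\to0$ with the following property.*

*Fix any $C,d>0$, let $n$ be large, and put $h=h_n$, $\varepsilon=\varepsilon(h_n)$. Let $\widehat P$ be any real function on $[-d,d]^2$ with*
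$$\|\widehat P\|_{C^3}\le C,\qquad|\widehat P(\xi)-\xi_1|\le C\varepsilon,$$
*and let $\mathcal L$ be any translate of $h\mathbb Z^2$. Then there is no injection $E$ from $\mathcal L\cap[-d,d]^2$ into the multiset $\operatorname{Spec}(p+\varepsilon q)^w$ with $|E(\xi)-\widehat P(\xi)|\le Ch^2$.*

This example satisfies all the geometric hypotheses of [HHS], and formula (2) with error $O(h^\infty)$ would supply such a $\widehat P$ and $E$. Hence, **for $\varepsilon(h)\to0$, formula (2) holds with error $O(h^\infty)$ for all admissible families if and only if $\varepsilon(h)=O(h^\delta)$ for some $\delta>0$.**

The proof of Theorem 1 builds on known ideas. Averaging goes back to Weinstein [W], and the use of thin clusters to [HS3]. The local models and the matrices (1) come from [CVey, CP, CV]. We prove the versions with parameters that we need, and the matching with multiplicities. The new statements are Theorem 1 in this range and generality, and Theorem 2. No explicit rule is claimed at degenerate critical points, and Theorem 2 concerns smooth, not analytic, symbols.

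## 2. Standard facts

Let $\Psi$ consist of the operators $\operatorname{Op}(u)+O_{L^2\to L^2}(h^\infty)$, where $u\sim\sum h^ju_j$ has support in a compact set independent of $h$. Symbols are smooth, and remainders uniform, in all parameters.

For operators, "$X\equiv Y$ on $O$" means equality microlocally on the open set $O$. For functions of polynomially bounded norm, "$u\equiv v$ on $O$" means that $X(u-v)=O(h^\infty)$ for all $X\in\Psi$ microsupported in $O$.

We use the following facts; see [DS, Z].

**(F1)** The algebra $\mathbb C+\Psi$ is stable under $\frac ih[\cdot,\cdot]$, under asymptotic summation, and under smooth functions of commuting selfadjoint elements. Egorov's theorem holds in it.

**(F2)** A smooth family of local canonical transformations is quantized by a smooth family of microlocally unitary Fourier integral operators (FIOs). An FIO associated with the identity on a connected set is $e^{i\phi/h}$ times a pseudodifferential operator, with $\phi$ a real constant.

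**(F3)** ([HR], [DS, Ch. 15].) Let $A_1$ be selfadjoint, with principal symbol $a$ and zero subprincipal symbol. If $\chi\in C_0^\infty(\mathbb R)$ is supported near $0$, then $(e^{2\pi i(A_1/h+\theta)}-1)\chi(A_1)\in h\Psi$.

We may assume $P_\varepsilon\in\mathbb R+\Psi$. Indeed, $p_0$ has a fixed sign at infinity, so $P_\varepsilon$ is semibounded. Replace it by $F(P_\varepsilon)$, where $F$ is smooth and nondecreasing, equals the identity near $0$, and is locally constant outside a small interval. This changes neither the spectrum near $0$ nor the symbol near $p^{-1}(0)$. We also extend $g$ to a diffeomorphism of $\mathbb R$.

## 3. Proof of Theorem 1(a)

### 3.1. The operator $A$

Take $A_1\in\mathbb R+\Psi$ as in (F3) and let $c>0$ be small. Choose real cutoffs $\chi,\tilde\chi$ as in (F3), with $\chi=1$ on $[-5c,5c]$ and $\tilde\chi=1$ on $\operatorname{supp}\chi$. Set
$$A=A_1-\frac h{2\pi i}\,\chi(A_1)\log\Big(1+(e^{2\pi i(A_1/h+\theta)}-1)\tilde\chi(A_1)\Big).$$
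The logarithm is a convergent power series, so $A-A_1\in h^2\Psi$. Moreover, $A$ is a real function of $A_1$, and the spectral theorem gives
$$\operatorname{Spec}A\cap[-4c,4c]\subset\{\tau_k:k\in\mathbb Z\}.\tag{3}$$

Let $\Omega=\{|a|<3c\}$, and let $\chi_1\in C_0^\infty(-4c,4c)$ be real and equal to $1$ on $[-3c,3c]$. For $X\in\Psi$ put
$$\langle X\rangle=\frac1{2\pi}\int_0^{2\pi}e^{itA/h}\chi_1(A)X\chi_1(A)e^{-itA/h}\,dt\in\Psi .$$
By (3), $\langle X\rangle$ commutes exactly with $A$. On $\Omega$, its principal symbol is the average of that of $X$. Averaging preserves the relation $\equiv$ on invariant open subsets of $\Omega$. If $[A,X]=0$, then $\langle X\rangle\equiv X$ on $\Omega$.

Let $z\in\Omega$ lie on an orbit of order $m$. A *slice* at $z$ is a small hypersurface $S\ni z$ that is transverse to $H_a$ and invariant under $\varphi_{2\pi/m}$. Put $J=e^{-2\pi i(A/h+\theta)/m}$. By (3), $J^m\equiv1$ on $\Omega$.

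**Lemma 3.** *Let $O=\bigcup_{|t|<t_0}\varphi_t(S)$, with $t_0$ small. A solution of $(A-\tau_k)u\equiv0$ on $O$ extends to $\bigcup_t\varphi_t(S)$ if and only if $e^{2\pi ik/m}Ju\equiv u$ on $O$. The extension is unique. For $m=1$ it always exists.*

*Proof.* By Duhamel's formula, an extension must equal $e^{-it(A-\tau_k)/h}u$ on $\varphi_t(O)$. By the slice theorem, $\varphi_t(S)$ meets $S$ only when $t\in\frac{2\pi}m\mathbb Z$. These local definitions are therefore compatible exactly when the propagator at time $2\pi/m$ fixes $u$ on $O$. That propagator is $e^{2\pi ik/m}J$. ∎

### 3.2. Averaging in both small parameters

Let $\mathcal I^n=\sum_{i+j=n}h^i\varepsilon^j\Psi$. For selfadjoint $G\in\mathcal I^1$ put
$$Y(G)=e^{iG/h}P_\varepsilon e^{-iG/h}-f(A).$$
Taylor's formula and Egorov's theorem give
$$e^{iG/h}P_\varepsilon e^{-iG/h}=\sum_{j<n}\frac1{j!}\Big(\frac ih\operatorname{ad}G\Big)^jP_\varepsilon\pmod{\mathcal I^n}.$$
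No relation between $\varepsilon$ and $h$ is needed here. Hence $Y(G)\in\mathcal I^1$, and for selfadjoint $G'\in\mathcal I^n$,
$$Y(G+G')=Y(G)+\tfrac ih[G',f(A)]\pmod{\mathcal I^{n+1}}.\tag{4}$$

Suppose that on $\Omega$ we have $Y(G)\equiv Z_n+\sum_{i+j=n}h^i\varepsilon^jX_{ij}$, where all terms are selfadjoint and $[Z_n,A]=0$. For $n=1$ this holds with $G=Z_1=0$. Let $x_{ij}$ be the principal symbol of $X_{ij}$. The function
$$v_{ij}=\frac{\chi_1(a)}{2\pi f'(a)}\int_0^{2\pi}t\,(x_{ij}-\langle x_{ij}\rangle)\circ\varphi_t\,dt$$
solves $H_pv_{ij}=x_{ij}-\langle x_{ij}\rangle$ on $\Omega$. By (4), adding $\sum h^i\varepsilon^j\operatorname{Op}(v_{ij})$ to $G$ gives the same property for $n+1$, with $Z_{n+1}=Z_n+\sum h^i\varepsilon^j\langle X_{ij}\rangle$.

Let $G$ be a Borel sum in $(h,\varepsilon)$ of these corrections, and put $Y=Y(G)$ and $Z=\langle Y\rangle$. For every $n$, both $Y$ and $Z$ agree with $Z_n$ on $\Omega$ modulo $\mathcal I^n$. So if $\chi_2\in C_0^\infty(-3c,3c)$ equals $1$ on $[-2c,2c]$, then
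$$\|(Y-Z)\chi_2(A)\|=O(h^\infty+\varepsilon^\infty).\tag{5}$$

### 3.3. Comparison of spectra

Consider $P^{(t)}=f(A)+Z+t(Y-Z)$ for $0\le t\le1$. The operator $P^{(1)}$ is unitarily equivalent to $P_\varepsilon$.

In a small fixed interval around $0$, the spectrum of $P^{(t)}$ is discrete. For $\lambda$ in that interval, $P^{(t)}-\lambda$ is uniformly elliptic on $\{|a|\ge c\}$. The normalized eigenfunctions therefore satisfy $u=\chi_2(A)u+O(h^\infty)$.

By Rellich's theorem [K, Ch. VII], these eigenvalues, with multiplicity, form analytic branches in $t$. By (5), their derivatives are
$$\dot\lambda=((Y-Z)u,u)=O(h^\infty+\varepsilon^\infty).$$
A branch that starts in a smaller interval, at either end of $[0,1]$, thus continues to the other end.

Finally, $Z$ commutes with $A$ and has norm $O(h+\varepsilon)$. It follows that $\operatorname{Spec}P_\varepsilon$ matches
$$\bigsqcup_{|\tau_k|\le c}\big(f(\tau_k)+\operatorname{Spec}(Z|_{\mathcal H_k})\big)\tag{6}$$
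near $0$, with error $O(h^\infty+\varepsilon^\infty)$.

### 3.4. The operator $B$

Expand $Y$ at $\varepsilon=0$ and average. This gives
$$Z=hW_1+\varepsilon Q_\varepsilon+O(h^\infty),$$
where $W_1,Q_\varepsilon\in\Psi$ are selfadjoint and commute with $A$, and $W_1$ is independent of $\varepsilon$. By (4) with $n=1$, their principal symbols on $\Omega$ are $\langle p_{\rm sub}\rangle$ and $\langle q\rangle+O(\varepsilon)$.

We claim that for $1\le j\le N$, near $a^{-1}(0)$,
$$hW_1\equiv\sum_{2\le i<j}h^if_i(A)+h^jW_j,\qquad W_j=W_j^*\in\Psi,\quad[W_j,A]=0.\tag{7}$$
This is trivial for $j=1$. For $j=2$ it follows from $p_{\rm sub}=0$ by averaging. Assume it for some $2\le j<N$, and let $w_j$ be the principal symbol of $W_j$.

Fix a small $\tau$, and choose $k=k(h)$ with $\tau_k\to\tau$. Let $z\in a^{-1}(\tau)$ lie on an orbit of order one. Such points are dense in $a^{-1}(\tau)$. Conjugate $A$ to $hD_t$ near $z$ by an FIO, and extend the local solution $e^{i\tau_kt/h-x^2/2h}$ around the orbit by Lemma 3. Cut it off and normalize it. By (3), projection onto $\mathcal H_k$ changes it by $O(h^\infty)$. We obtain unit vectors $u\in\mathcal H_k$ with $(W_ju,u)\to w_j(z)$.

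If $w_j$ were not constant on $a^{-1}(\tau)$, then (6) and (7) at $\varepsilon=0$ would give clusters of diameter at least $h^j/C$. This contradicts (C$_N$). Hence $w_j=f_j(a)$, and $f_j$ is smooth because $da\ne0$. So $W_j-f_j(A)\equiv hW_{j+1}$, and averaging makes $W_{j+1}$ commute with $A$. This proves (7).

Put $w=w_N$ and $B(\sigma)=(1-s)Q_\varepsilon+sW_N$, so that $\rho B=\varepsilon Q_\varepsilon+h^NW_N$. After decreasing $c$, part (a) follows from (6) and (7). ∎

## 4. Local normal forms

From now on, $\sigma$ is a parameter near $\sigma_0$, independent of $h$. Let $K(x,\xi)$ denote $\xi$, $(x^2+\xi^2)/2$ or $x\xi$ in the regular, elliptic or hyperbolic case, respectively. Let $\widehat K$ be its Weyl quantization.

**Lemma 4.** *On a fixed disc, every smooth function $u$ can be written as $u=\{K,v\}+\phi(K)$ with $v,\phi$ smooth. This holds with smooth dependence on parameters. If $u$ and $K$ are invariant under a finite group of rotations, $v$ can be chosen invariant.*

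*Proof.* In the regular case, integrate in $x$. In the elliptic case, use the averaging formula of §3.2 and the fact that a smooth radial function is a smooth function of $K$.

In the hyperbolic case, $\{K,x^i\xi^j\}=(i-j)x^i\xi^j$. By Borel's lemma we may therefore assume that $u$ is flat at $0$ and compactly supported. Split $u=u_++u_-$ into flat functions supported in $|\xi|\le2|x|$ and $|x|\le2|\xi|$, respectively. Take
$$v=\int_{-\infty}^0u_+(e^tx,e^{-t}\xi)\,dt-\int_0^\infty u_-(e^tx,e^{-t}\xi)\,dt .$$
On the support of each integrand, its argument has size $O(e^{-|t|})$. Flatness then gives convergence with all derivatives, and $\{K,v\}=u$.

For the last assertion, average $v$ over the group. ∎

**Lemma 5.** *Let $z\in p^{-1}(0)$ lie on an orbit of order $m$ that is regular or nondegenerate critical for $b$. There are a microlocally unitary FIO $U$, from a neighbourhood of $z$ to a neighbourhood of $0\in T^*\mathbb R^2_{t,x}$, and a symbol $\nu$, both smooth in $\sigma$, such that*
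$$UAU^{-1}\equiv hD_t,\qquad U\nu(A,B,\sigma;h)U^{-1}\equiv\widehat K,\qquad UJU^{-1}\equiv e^{2\pi ik_0/m}\widehat R .$$
*Here $k_0\in\mathbb Z$, and $\widehat R$ multiplies the $\ell$-th Hermite function of $x$ by $e^{-2\pi ir\ell/m}$, with $r$ prime to $m$. We have $\nu_0(0,b(z),\sigma_0)=0$ and $\partial_\mu\nu_0\ne0$. In the regular and hyperbolic cases, $\partial_\mu\nu_0>0$.*

*Proof.* **Classical part.** On a slice $S$ choose coordinates $(\tau=a,x,\xi)$ in which $\varphi_{2\pi/m}$ is a rotation $R$ of $(x,\xi)$. It has order exactly $m$, since the action on the connected manifold $p^{-1}(0)$ is effective. Thus $m=1$ in the regular case and $m\le2$ in the hyperbolic case.

We seek $R$-equivariant Darboux coordinates on $S_\tau=S\cap\{a=\tau\}$, smooth in $(\tau,\sigma)$, in which $K=\nu_0(\tau,b_\sigma,\sigma)$. In the regular case, Darboux's theorem provides them.

In the critical cases we follow [CVey]. The equivariant Morse lemma with parameters gives
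$$b_\sigma=b_*(\tau,\sigma)\pm K,\qquad \omega|_{S_\tau}=u\,d\xi\wedge dx,\quad u>0,$$
with the sign $+$ in the hyperbolic case. By Lemma 4,
$$u\,d\xi\wedge dx=\phi(K)\,d\xi\wedge dx-d(v\,dK),\qquad\phi(0)>0.$$
Apply Moser's method to remove the last term. The Moser vector field is symplectically dual to $v\,dK$, so it is equivariant, vanishes at $0$ and preserves $K$. The change of variables
$$(x,\xi)\mapsto\Big(K^{-1}\int_0^K\phi\Big)^{1/2}(x,\xi)$$
has Jacobian $\phi(K)$, and gives the required coordinates.

Extend $x,\xi$ to be constant along the flow, and let $t$ be the flow time from $S$. Then
$$\omega=d\xi\wedge dx+d\tau\wedge(dt+\lambda),$$
where $\lambda$ is an $R$-invariant one-form in $(x,\xi)$ depending on $(\tau,\sigma)$. Since $d\omega=0$, we have $\lambda=d_{x,\xi}\psi$, where $\psi$ is invariant and vanishes at $x=\xi=0$. Replacing $t$ by $t+\psi$ gives symplectic coordinates. In them, $\varphi_{2\pi/m}$ fixes $(t,\tau)$ and acts by $R$ on $(x,\xi)$.

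**Quantum part.** Quantize these coordinates by $U$, and choose $r$ so that $\widehat R$ quantizes $R$. By (F2), $UJU^{-1}\equiv e^{i\phi_0/h}X\widehat R$ with $X$ pseudodifferential. Since $J^m\equiv1$ and $\widehat R^m=1$, we have $\phi_0=0$, and the principal symbol of $X$ at the origin is an $m$-th root of unity $e^{2\pi ik_0/m}$.

Put $J'=e^{-2\pi ik_0/m}UJU^{-1}$. The pseudodifferential operator
$$V=\frac1m\sum_{j=0}^{m-1}\widehat R^{-j}J'^{\,j}$$
is elliptic at the origin and satisfies $VJ'\equiv\widehat RV$. Replacing $U$ by $V(V^*V)^{-1/2}U$ gives the third identity. The Weyl symbols of $UAU^{-1}$ and $UBU^{-1}$ are now $R$-invariant, because $A$ and $B$ commute with $J$.

Suppose $UAU^{-1}$ has symbol $\tau+h^ju+O(h^{j+1})$ with $j\geq1$. Conjugation by $e^{ih^{j-1}v^w}$, where $v=\int_0^tu\,dt$, removes $u$ and preserves $\widehat R$. Iteration and asymptotic summation give the first identity. The symbol of $UBU^{-1}$ is then independent of $t$.

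Finally, suppose $U\nu(A,B)U^{-1}$ has symbol $K+h^ju+O(h^{j+1})$. By Lemma 4, $u=\{K,v\}+\phi(\tau,K)$, with $v$ invariant and independent of $t$. Conjugate by $e^{ih^{j-1}v^w}$, and subtract $h^j\phi(\tau,\nu_0)$ from $\nu$. This removes $u$ and preserves the other two identities. All these steps take place on a fixed neighbourhood, so asymptotic summation finishes the proof. ∎

## 5. Proof of Theorem 1(b)

We count microlocal solutions in two ways, first by the roots and then by the eigenvalues of $B_k$.

Consider an arbitrary sequence of parameters $(h,k,\mu,\sigma)$ with $h\to0$ and with $(\tau_k,\mu,\sigma)$ in a small fixed neighbourhood of $(0,F_0,\sigma_0)$. To avoid repeated extraction of subsequences, fix a free ultrafilter on the index set.

Call a sequence *moderate* if, for some $j$, its norm is at most $h^{-j}$ on a set of the ultrafilter. Call it *negligible* if, for every $j$, its norm is at most $h^j$ on a set of the ultrafilter. Moderate complex sequences modulo negligible ones form a field $\mathbb K$, as in [LR], because a non-negligible sequence has a moderate inverse.

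In this section, $\equiv$ for functions refers to negligible errors. Ellipticity, propagation and Lemma 3 remain valid, since they come from estimates with polynomial loss in $1/h$.

A *solution* on an open set is a moderate $u$, taken modulo $\equiv$, with
$$(A-\tau_k)u\equiv0,\qquad(B-\mu)u\equiv0 .\tag{8}$$
Solutions form a $\mathbb K$-vector space. They vanish away from the limiting level set of $(a,b_\sigma)$, and they glue by microlocal partitions of unity.

### 5.1. Local solutions

Write $\nu=\nu(\tau_k,\mu,\sigma;h)$. Taylor's formula gives $\nu(A,B)-\nu=E_1(A-\tau_k)+E_2(B-\mu)$ with $E_2$ elliptic. So in a chart from Lemma 5, the system (8) becomes
$$Uu\equiv e^{i\tau_kt/h}v(x),\qquad(\widehat K-\nu)v\equiv0.$$
By Lemma 3, such a solution extends around the orbit exactly when
$$e^{2\pi i(k+k_0)/m}\widehat Rv\equiv v.\tag{9}$$

**Regular points.** The solutions are the multiples of
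$$\psi=(\partial_\mu\nu)^{1/2}\,U^{-1}e^{i(\tau_k t+\nu x)/h}.$$
On a small overlap of two charts, these normalized solutions differ by a factor $e^{i\Phi/h}$ with $\Phi$ a real symbol.

To see this, compose $U$ with the semiclassical Fourier transform and with the unitary change of variables from $(\tau,\nu)$ to $(\tau,\mu)$. Then $A$ and $B$ become multiplication by the two coordinates, and $\psi$ becomes $2\pi h\,\delta_{(\tau_k,\mu)}$. Two such representations differ by a microlocally unitary FIO that commutes with both coordinates. Its canonical transformation is a fibre translation by some $d\Phi_0$. The FIO is therefore $e^{i\Phi_0/h}$ times a pseudodifferential operator. Commutation makes the symbol of that operator independent of the fibre variables, and unitarity gives it modulus one.

**Extrema.** Since $|\nu|$ is small, $v$ vanishes microlocally near the boundary of the disc. After a cutoff, it is a global quasimode of the harmonic oscillator. The eigenvalues $h(\ell+\frac12)$ are simple and $h$ apart, and (9) is the congruence in (E). The solution space thus has dimension one if $\nu-h(\ell+\frac12)$ is negligible for a sequence of admissible $\ell$, and dimension zero otherwise.

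**Saddles.** Here $\widehat K=\frac hi(x\partial_x+\frac12)$. With $y=\nu/h$, the functions
$$v=o_+x_+^{-1/2+iy}+o_-x_-^{-1/2+iy}\tag{10}$$
are exact solutions. Their semiclassical Fourier transforms have the form $\iota_+\xi_+^{-1/2-iy}+\iota_-\xi_-^{-1/2-iy}$. We use the identities
$$\int_0^\infty x^{-1/2+iy}e^{-ix\xi/h}dx=\Gamma(\tfrac12+iy)\Big(\frac{i\xi}h\Big)^{-1/2-iy},\qquad|\Gamma(\tfrac12+iy)|^2=\frac\pi{\cosh\pi y}.$$
They show that $o\mapsto\iota$ is unitary, and that its inverse is the $2\times2$ matrix in (1).

The half-axes $\pm x>0$ are outgoing, and the half-axes $\pm\xi>0$ are incoming. The unitary substitutions $x=\pm e^{x'}$ and, on the Fourier side, $\xi=\pm e^{-x'}$ give regular charts on these four branches, all with the same $\nu$. Thus every solution has four amplitudes $o_\pm,\iota_\pm$. Up to a common factor, they are the coefficients of the normalized regular solutions.

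We check that every solution has the form (10). After subtracting (10), we may assume $o_\pm=0$. Let $\chi(x,\xi)$ be a real radial cutoff in the chart, equal to $1$ on a smaller disc. Since $v$ is a solution and $\nu$ is real, $(\frac ih[\widehat K,\chi^w]v,v)$ is negligible. Computed in the regular charts, it equals
$$(1+O(h))|\iota_+|^2+(1+O(h))|\iota_-|^2$$
up to a negligible error. So $\iota_\pm=0$, and $\tilde v=\chi^wv$ satisfies $(\widehat K-\nu)\tilde v\equiv0$ in $L^2(\mathbb R)$.

Now $e^{-it\widehat K/h}\tilde v=e^{-t/2}\tilde v(e^{-t}x)$. Taking $t=1/h$, Duhamel's formula gives
$$\|\tilde v\|^2\equiv|(e^{-it\widehat K/h}\tilde v,\tilde v)|\le e^{-1/(2h)}\|\tilde v\|_{L^\infty}\|\tilde v\|_{L^1}.$$
Both norms on the right are moderate, so $\tilde v$ is negligible. This proves the claim.

For $m=2$, condition (9) says that $v$ has parity $(-1)^{k+k_0}$. Restricting the matrix to vectors of this parity gives the scalar in (1).

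### 5.2. Global solutions and roots

Choose a chart at each critical orbit in $b^{-1}(F_0)$. For parameters close enough to $(0,F_0,\sigma_0)$, the rest of the level set consists of one torus near each regular curve and one cylinder near each edge. All orbits there have order one.

Lift each edge $e$ to a path from the outgoing chart at its initial vertex to the incoming chart at its final vertex. Cover the path by finitely many regular charts. By §5.1 and Lemma 3, the solutions on the cylinder form a one-dimensional space. Multiplying the transition factors shows that the amplitudes at the two ends satisfy $\iota_e=e^{i\Phi_e/h}o_e$, with $\Phi_e$ a real symbol. Hence the solutions near a graph correspond to $\ker(1-\mathcal U(\mu))$ over $\mathbb K$.

For a regular closed curve, the same argument with a closed lift gives the $1\times1$ matrix $\mathcal U=e^{i\Phi/h}$. The local solutions are Lagrangian distributions whose phases are primitives of $\xi\,dx$ on the torus. So $\Phi_0$ is the action of the cycle, and $\partial_\mu\Phi_0$ is the positive period of the reduced flow.

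We claim that in both cases
$$\frac1{Ch}\le-i\,\mathcal U^*\partial_\mu\mathcal U\le\frac{C|\log h|}h .\tag{11}$$
This is clear for a curve. For a graph, the $2\times2$ matrix in (1) has the constant eigenvectors $(1,\pm1)$, with eigenvalues $S_\pm=\gamma(y)(e^{\pi y/2}\mp ie^{-\pi y/2})$. Since $\operatorname{Re}(\Gamma'/\Gamma)(\frac12-iy)=\log(1+|y|)+O(1)$, we have
$$\partial_\mu\arg S_\pm=\frac{\partial_\mu\nu_v}h\Big(\log\frac1{h+|\nu_v|}+O(1)\Big).$$
The edge phases contribute $O(1/h)$. After shrinking the neighbourhood, all $|\nu_v|$ are small and the logarithms dominate. This proves (11).

By (11), the eigenvalues of $\mathcal U(\mu)$ have continuous arguments that increase with slopes between $1/(Ch)$ and $C|\log h|/h$. Diagonalizing $\mathcal U(\mu)$ unitarily shows that $\dim_{\mathbb K}\ker(1-\mathcal U(\mu))$ is the number of its eigenvalues at negligible distance from $1$. By the slope bounds, this is the number of roots at negligible distance from $\mu$.

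Together with the description of extrema, this proves two facts.

1. The dimension $D$ of the space of global solutions equals the number of roots at negligible distance from $\mu$.
2. There is a fixed $n_0$ such that, for small $h$, every interval of length $h^2$ contains at most $n_0$ roots.

### 5.3. Global solutions and eigenvalues

After a cutoff, a global solution satisfies (8) in $L^2(M)$. By (3), projection onto $\mathcal H_k$ changes it negligibly. Conversely, ellipticity shows that a moderate $u\in\mathcal H_k$ with $(B_k-\mu)u$ negligible is concentrated on the level set. So the global solutions are exactly these vectors, modulo negligible ones.

Let $d_1\le d_2\le\cdots$ be the distances from $\mu$ to the eigenvalues of $B_k$, with $d_j=\infty$ if $j>\dim\mathcal H_k$. If $d_j$ is negligible, the first $j$ orthonormal eigenvectors are independent solutions, so $j\le D$. If $d_{j+1}$ is not negligible, its inverse is moderate, so every solution lies in the span of the first $j$ eigenvectors. Hence exactly $D$ of the $d_j$ are negligible. We have proved:

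$(*)$ *Along every sequence of parameters, the number of eigenvalues of $B_k$ at negligible distance from $\mu$ equals the number of roots at negligible distance from $\mu$.*

### 5.4. The uniform matching

Let $I$ be a compact interval around $F_0$, in the interior of the range where $(*)$ holds. Fix $j\ge3$. Form a bipartite graph by joining an eigenvalue to a root whenever their distance is at most $h^j$. By fact 2, for small $h$ every connected component meeting $I$ contains at most $n_0$ roots and has diameter at most $2n_0h^j$.

We claim that for small $h$, uniformly in $k$ and $\sigma$, each such component contains equally many roots and eigenvalues. Otherwise, take a sequence of counterexamples with $h\to0$. Passing to a subsequence, we may assume that the component has a fixed number $n_1$ of roots, and that it always has fewer eigenvalues or always has more.

In the first case select the $n_1$ roots. In the second select $n_1+1$ of the eigenvalues. Group the selected points into classes at negligible mutual distance, and apply $(*)$ to each class. This produces at least as many distinct points of the other kind, all in the same component, which is a contradiction.

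Pairing points within components now gives a matching with error $2n_0h^j$. Since $j$ is arbitrary, a matching with the least possible error has error $O(h^\infty)$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

The idea is to make the flow periodic again near an energy $E_n$ when $\varepsilon=\varepsilon(h_n)$, with period of order $1/\varepsilon$. We then add a resonant term of size $\varepsilon h_n$. Its frequencies grow more slowly than every power of $1/h_n$, so it is compatible with smoothness of $q$. The notation in this section is independent of §§3–5.

### 6.1. Two standard facts

Let $(I,\vartheta)$ be action–angle variables for the two oscillators. Let $e_j$, $j\in\mathbb N^2$, be the Hermite basis, on which $(I_1^w,I_2^w)$ has eigenvalue $I(j)=h(j_1+\frac12,j_2+\frac12)$. For $u=\sum_lu_l(I)e^{il\cdot\vartheta}$, let $[u]$ be the matrix with entries $u_{j'-j}\big(\frac12(I(j)+I(j'))\big)$.

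Suppose $u$ is supported where $I$ lies in a given compact subset of $(0,\infty)^2$. Then, for suitable phases of the $e_j$,
$$\|u^w-[u]\|\le C'h^2\|u\|_{C^r},\tag{12}$$
where $C'$ and $r$ depend only on that compact set. This is Egorov's theorem with remainder $O(h^2)$ [HS1, §2] for the FIO that quantizes the action–angle map and diagonalizes the $I_j^w$. Indeed, $[u]$ is the matrix of the Weyl quantization of $u$ on the torus. By the functional calculus, $\|u^w-[u]\|=O(h^2)$ also holds for $u=\chi(p)I_2$ with $\chi\in C_0^\infty(\mathbb R)$.

For the second fact, let $n\ge100$. Choose $\psi_n\in C_0^\infty((0,1);[0,1])$ equal to $1$ on $[1/n,1-1/n]$, and put
$$\alpha_n(y)=\psi_n(y)\sqrt{y(1-y)},\qquad\eta_n=2n^{-1/2}.$$
On $\ell^2(y_0+\hbar\mathbb Z)$ consider the Jacobi matrix
$$(\mathcal Ju)(y)=\tfrac12\alpha_n(y+\tfrac\hbar2)u(y+\hbar)+\tfrac12\alpha_n(y-\tfrac\hbar2)u(y-\hbar).\tag{13}$$
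It has norm at most $\frac12$. In Fourier series, it is the $\hbar$-Weyl quantization of $\alpha_n(y)\cos\vartheta$ on the circle, with a Floquet condition.

For $n^{-1/2}<\mu<\frac12$, each set $\{\pm\alpha_n(y)\cos\vartheta\ge\mu\}$ is a cap on a sphere of radius $\frac12$, written in cylindrical coordinates. Its $dy\,d\vartheta$-area is $2\pi(\frac12-\mu)$. The Bohr–Sommerfeld rule for a nondegenerate well [HR] says that the eigenvalues are given by: area $=2\pi\hbar(\ell+\frac12)+O(\hbar^2)$. So the eigenvalues of $\mathcal J$ with $|\mu|\ge\eta_n$ are
$$\mu=\pm\big(\tfrac12-\hbar(\ell+\tfrac12)\big)+O_n(\hbar^2),\qquad\ell=0,1,2,\dots,\tag{14}$$
with one eigenvalue for each label $(\pm,\ell)$. This is uniform in $y_0$, since each cap lies over a proper arc of the circle.

### 6.2. Construction of $q$

Let $E_n=4^{-n}$ and $\chi_n=\chi(\cdot/E_n)$, where $\chi\in C_0^\infty(\frac12,2)$ is real and equals $1$ on $[\frac34,\frac32]$. Let $\chi_0\in C_0^\infty(\mathbb R)$ be real and equal to $1$ on $[-1,1]$.

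Given $h_n$, put $\varepsilon_n=\varepsilon(h_n)$ and $L_n=\lfloor1/\varepsilon_n\rfloor$. Define $q_n$ by
$$\varepsilon_nq_n=\chi_n(p)\Big[\Big(\frac1{L_n}-\varepsilon_n\Big)I_2+\frac{h_n}{10L_n}\,\alpha_n(I_2)\cos\big(nL_n\vartheta_2-n(L_n+1)\vartheta_1\big)\Big].$$
On the support of the oscillating term, $I$ stays in a compact subset of $(0,\infty)^2$ that depends only on $n$. Hence $q_n$ is smooth, and
$$\|q_n\|_{C^r}\le C_{n,r}(\varepsilon_n+h_nL_n^r).$$

By hypothesis, for every $\delta>0$ there are arbitrarily small $h$ with $\varepsilon(h)\ge h^\delta$. So for any prescribed $r$ we can make both $\varepsilon_n$ and $h_nL_n^r$ as small as we wish. Choose a decreasing sequence $h_n$ inductively so that:

- $\|q_n\|_{C^n}\le2^{-n}$ and $\sup_{0<h\le1}\|q_n^w\|\le2^{-n}h_{n-1}^2$;
- $h_n\le4^{-n}$, $L_n\le h_n^{-1/20}$ and $\varepsilon_n\le E_n/n$;
- with $\hbar=nL_nh_n$, the error in (14) is at most $\hbar/n$, and $\alpha_n=0$ outside $[2\hbar,1-2\hbar]$;
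- at $h=h_n$, the partial sum $q_{\le n}=\chi_0(p)I_2+\sum_{100\le j\le n}q_j$ satisfies $\varepsilon_n\|q_{\le n}^w-[q_{\le n}]\|\le h_n^2/2$.

The last condition can be met by (12) and the sentence on $\chi(p)I_2$, because the constants and the earlier terms are fixed before $h_n$.

Set $q=\chi_0(p)I_2+\sum_nq_n$. Then $q\in C_0^\infty(\mathbb R^4)$, and $q=I_2$ on $p^{-1}(0)$.

From now on we drop the index from $h_n,\varepsilon_n,L_n$, and $o(\cdot)$ refers to $n\to\infty$. By the first and last conditions, the operator $\widetilde P=p^w+\varepsilon[q_{\le n}]$ satisfies
$$\|(p+\varepsilon q)^w-\widetilde P\|\le h^2 .$$
By the min–max principle, it suffices to prove the assertion for $\widetilde P$.

### 6.3. The spectrum near $E_n$

The diagonal operator $p^w+I_2^w/L$ has the eigenvalues
$$\lambda_\kappa=\lambda_0+\frac{h\kappa}L,\qquad\kappa=Lj_1+(L+1)j_2 .$$
Let $\mathcal E_\kappa$ be the corresponding eigenspace, and suppose $\lambda_\kappa\in[0.9E_n,1.1E_n]$. On $\mathcal E_\kappa$, the eigenvalues of $I_2^w$ form a progression of step $Lh$. It starts below $Lh$ and ends at $1+o(1)$, beyond $1$. In particular,
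$$\dim\mathcal E_\kappa=\frac{1+o(1)}{Lh}.$$

On this space $\chi_n(p^w)=1$, and the matrices $[q_j]$ with $j<n$ vanish. The oscillating term of $q_n$ shifts $(j_1,j_2)$ by $\pm n(-(L+1),L)$, which preserves $\kappa$. So $\mathcal E_\kappa$ is invariant under $\widetilde P$, and
$$\widetilde P|_{\mathcal E_\kappa}=\lambda_\kappa+\frac h{10L}\,\mathcal J_\kappa .$$
Here $\mathcal J_\kappa$ is a direct sum of $n$ matrices (13) with $\hbar=nLh$, truncated where their entries vanish.

Since $\|\widetilde P-p^w\|=O(\varepsilon)=o(E_n)$, these blocks give the whole spectrum of $\widetilde P$ in $[0.95E_n,1.05E_n]$. From (14) and the dimension count we obtain:

**(i)** The eigenvalues of $\mathcal J_\kappa$ with $|\mu|\ge\eta_n$ are $\pm(\frac12-\hbar(\ell+\frac12))+o(\hbar)$, where $0\le\ell\le1/(2\hbar)$. Each label $(\pm,\ell)$ occurs at most $n$ times.

**(ii)** Only $o(1/(Lh))$ eigenvalues of $\mathcal J_\kappa$ satisfy $|\mu|<2\eta_n$.

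### 6.4. No smooth formula fits

Suppose that $\widehat P$ and an injection exist. At the lattice points of the rectangle
$$\mathcal R=\{|\xi_1-E_n|\le E_n/50,\ |\xi_2|\le d\}$$
we then have
$$\widehat P(\xi)=\lambda_0+\frac hL\Big(\kappa(\xi)+\frac{\mu(\xi)}{10}\Big)+O(h^2),\qquad\kappa(\xi)\in\mathbb Z,\quad|\mu(\xi)|\le\tfrac12,\tag{15}$$
where $\mu(\xi)$ is an eigenvalue of $\mathcal J_{\kappa(\xi)}$.

**The function $\kappa$ is affine.** All second lattice differences of $\widehat P$ are $O(h^2)$. So those of $\kappa$ are integers of modulus at most $\frac15+O(Lh)<1$, and they vanish.

Let $u,v\in\mathbb Z$ be the increments of $\kappa$ in the two lattice directions. Compare (15) with $\widehat P=\xi_1+O(1/L)$ across the rectangle. Since $LE_n\to\infty$, this gives
$$u=L(1+o(1)),\qquad v=O(1).$$

**Restriction to one block.** Take a lattice point $\xi(0)$ nearest the centre of $\mathcal R$. Put
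$$\xi(i)=\xi(0)+ih(-v,u),\qquad|i|\le i_*:=\frac d{2Lh}.$$
These points lie in $\mathcal R$, and $\kappa(\xi(i))$ is a constant $\kappa$ for integer $i$. By injectivity, the numbers $\mu_i=\mu(\xi(i))$ are distinct members of the multiset $\operatorname{Spec}\mathcal J_\kappa$.

For real $i$ let
$$G(i)=\frac{10L}h\big(\widehat P(\xi(i))-\lambda_\kappa\big).$$
Then $G'''=O(L^4h^2)$. At integers, $G(i)=\mu_i+O(Lh)=\mu_i+o(\hbar)$, because $\hbar=nLh$. In particular $G$ is bounded at integers.

Apply Taylor's formula with the integer increments $\pm\lceil h^{-2/3}\rceil$, which are $o(i_*)$. At integers $|i|\le0.9i_*$ it gives
$$G'(i)=O(L^4h^{2/3}),\qquad G''(i)=O(L^4h^{4/3}).$$
Since $L^4\le h^{-1/5}$, we conclude that for these $i$,
$$\mu_{i+1}-\mu_i=o(\eta_n),\qquad\mu_{i+1}-2\mu_i+\mu_{i-1}=o(\hbar).\tag{16}$$

**The contradiction.** By (ii), there is an integer $|i_0|\le i_*/2$ with $|\mu_{i_0}|\ge2\eta_n$. Assume $\mu_{i_0}>0$; the other case is symmetric.

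Let $\mathcal Z$ be the maximal interval of integers in $[-0.9i_*,0.9i_*]$ that contains $i_0$ and on which $\mu_i\ge\eta_n$. On $\mathcal Z$ the labels $\ell_i$ from (i) are defined. By (16), their second differences are integers of size $o(1)$, so $\ell_i$ is affine in $i$.

Move from $i_0$ in a direction in which $\ell_i$ does not increase. In that direction $\mu_i\ge2\eta_n-o(\hbar)$. By the first estimate in (16), $\mathcal Z$ cannot end before the end of the range $|i|\le0.9i_*$. So $\mathcal Z$ has at least $0.3i_*$ elements.

This number exceeds $n$, so by (i) the affine function $\ell_i$ is not constant. It therefore takes at least $0.3i_*$ distinct integer values in $[0,1/(2\hbar)]$. Thus
$$\frac{0.15\,d}{Lh}\le\frac1{2nLh}+1,$$
which is false for large $n$. This proves Theorem 2. ∎
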